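\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\gf}{\textup{(gf)}}
\newcommand{\GF}{\textup{(GF)}}
\newcommand{\VF}{\textup{(VF)}}
\newcommand{\Hyp}{\textup{(Hyp)}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

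\title{Volume and hyperbolicity of the convex core in Hilbert geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider discrete groups that preserve a strictly convex projective domain with $\mathcal C^1$ boundary and whose limit points are conical or bounded parabolic. Finiteness of the volume of the convex core and its Gromov-hyperbolicity are known to depend on the invariant domain. We show that the second property implies the first. The core is hyperbolic in some domain if and only if the matrix norm is almost ultrametric on the parabolic subgroups. It is hyperbolic in every domain if and only if parabolic elements have Jordan blocks of size at most $3$. We construct a group whose convex core has infinite volume in every domain, and we determine all the implications between the resulting notions of geometrical finiteness.
\end{abstract}

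\maketitle
\tableofcontents

\section{Introduction}

For a discrete group of isometries of hyperbolic space, geometrical finiteness can be read on the limit set, on the thick part of the convex core, or on the volume of a neighbourhood of the core. These points of view go back to Beardon, Maskit and Thurston, and Bowditch \cite{Bow} proved their equivalence in all dimensions. Crampon and Marquis \cite{CM} carried the question over to Hilbert geometry. The present article concerns the two conditions that turned out to behave badly there: volume and Gromov-hyperbolicity.

Let $V=\R^{d+1}$. A properly convex open set $\Om\subset\mathbb P(V)$ is \emph{round} if it is strictly convex and its boundary is $\mathcal C^1$. Let $\G$ be a discrete non-elementary group of projective transformations preserving a round domain $\Om$. Write $\La$ for its limit set and $C$ for the convex hull of $\La$ in $\Om$. Following \cite{CM,BM1}, we consider four conditions.
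\begin{itemize}
\item[\gf] Every point of $\La$ is conical or bounded parabolic.
\item[\GF] Condition \gf{} holds, and the stabiliser of each parabolic point $p$ acts cocompactly on the set of lines through $p$ that meet $C$.
\item[\VF] The group $\G$ is finitely generated and the $1$-neighbourhood of $C/\G$ in $\Om/\G$ has finite volume.
\item[\Hyp] Condition \gf{} holds and $C$ is Gromov-hyperbolic for the Hilbert metric of $\Om$.
\end{itemize}
In \cite{CM} the last three were stated to be equivalent. The corrected statement is as follows.

\begin{theorem}[Crampon--Marquis \cite{CM}, Blayac--Marquis \cite{BM1,BM2}]\label{th:old}
One has $\GF\Rightarrow\VF\Rightarrow\gf$ and $\GF\Rightarrow\Hyp\Rightarrow\gf$. None of these four implications is an equivalence.
\end{theorem}

The counterexamples of \cite{BM2} all come from one group, a non-uniform lattice of $\mathrm{SL}_2(\R)$ acting irreducibly on $\R^5$. It satisfies \VF{} and \Hyp{} in one invariant round domain, and neither of them in another. By contrast, \gf{} and \GF{} depend only on $\G$. One may therefore hope to recover an equivalence by quantifying over the domain. Does \gf{} imply \VF{} or \Hyp{} in a well-chosen domain? Does \GF{} follow when they hold in all domains? And how are \VF{} and \Hyp{} related to each other? We answer these questions.

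\subsection{Presentation of the results}

We write $\Hyp_\exists$ (resp.\ $\Hyp_\forall$) if \Hyp{} holds in some (resp.\ every) $\G$-invariant round domain, and similarly for \VF. Projective transformations are represented by matrices of determinant $\pm1$. A group $P$ of such matrices is \emph{almost ultrametric} if there is a constant $c$ such that
\[
\|gh\|\leq c\max(\|g\|,\|h\|)\qquad\text{for all }g,h\in P.
\]

\begin{theorem}\label{th:main}
Let $\G$ be a discrete non-elementary group that preserves a round domain and satisfies \gf.
\begin{enumerate}
\item In every invariant round domain, \Hyp{} implies \VF.
\item $\Hyp_\exists$ holds if and only if every maximal parabolic subgroup of $\G$ is almost ultrametric.
\item $\Hyp_\forall$ holds if and only if no parabolic element of $\G$ has a Jordan block of size greater than $3$.
\end{enumerate}
\end{theorem}

By the first point, the two branches of Theorem~\ref{th:old} merge into one chain
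\[
\GF\Rightarrow\Hyp\Rightarrow\VF\Rightarrow\gf.
\]
The other two points are deduced from a criterion for \Hyp{} in a given domain (Theorem~\ref{th:crit}). For the properties of the group alone, we obtain the complete diagram.

\begin{theorem}\label{th:diagram}
The implications
\[
\begin{array}{ccccccc}
\GF&\Longrightarrow&\Hyp_\forall&\Longrightarrow&\VF_\forall&&\\
&&\Downarrow&&\Downarrow&&\\
&&\Hyp_\exists&\Longrightarrow&\VF_\exists&\Longrightarrow&\gf
\end{array}
\]
hold, and every implication between two of these conditions is a composition of them. More precisely, there exist:
\begin{enumerate}
\item[(a)] a group satisfying \gf{} whose convex core $C/\G$ itself has infinite volume in every invariant round domain;
\item[(b)] a group satisfying $\VF_\forall$ but not $\Hyp_\exists$;
\item[(c)] in dimension $d=4$, a group satisfying $\Hyp_\forall$ but not \GF;
\item[(d)] \textup{(\cite{BM2})} a group satisfying $\Hyp_\exists$ but not $\VF_\forall$.
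\end{enumerate}
\end{theorem}

So neither quantifier makes \VF{} equivalent to \gf{} or to \GF. Examples (a) and (b) have cusps of large rank. For cusps of rank one, and in small dimensions, volume and hyperbolicity give the same conditions.

\begin{theorem}\label{th:small}
Suppose that $d\leq4$, or that all maximal parabolic subgroups of $\G$ are virtually cyclic. Then $\gf\Leftrightarrow\VF_\exists\Leftrightarrow\Hyp_\exists$ and $\VF_\forall\Leftrightarrow\Hyp_\forall$.
\end{theorem}

Outside these cases we do not have an algebraic criterion for $\VF_\exists$ or $\VF_\forall$. We have not tried to minimise the dimension in (a) and (b).

\subsection{Other works on the subject}

The closest work is \cite{BM2}. Theorems~\ref{th:main} and~\ref{th:small} show which features of that example are responsible for its behaviour. The idea of destroying \VF{} and \Hyp{} by bringing the domain close to $C$ comes from there. Our upper bounds on volumes use the covering argument of \cite{BM1}, and rescaling inside a cusp already appears in \cite[\S9]{CM}.

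Cooper, Long and Tillmann \cite{CLT1} studied cusps of strictly convex manifolds, and Fl\'echelles \cite{Fl} characterised the holonomies of round cusps. He also reports on joint work with Islam and Zhu, in which relatively Anosov groups are made to act on round domains and round cusps are realised in non-elementary groups, by the ping-pong method of Zhu and Zimmer \cite{ZZ}. Propositions~\ref{pr:round} and~\ref{pr:pp} below are tools of the same kind. We prove them for completeness and claim no priority for them. Smoothing of invariant convex sets is also carried out in \cite{CLT2,DGK,BM2}.

The almost ultrametric property was considered by Reyes and Wang, who showed that it holds for the peripheral subgroups of relatively Morse groups. Wang \cite{Wa} used it to exhibit a relatively Anosov group that is not relatively Morse. The ``only if'' part of Theorem~\ref{th:main}(2) is a variant of their observation; our contribution is the converse. Building cusps from translations acting on polynomials is an idea of Cooper \cite{Co}, also used in \cite{Wa}.

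\subsection{Plan of the article}

Section~\ref{s:hilb} sets up the notation and Section~\ref{s:round} constructs invariant round domains. Section~\ref{s:given} deals with hyperbolicity in a given domain and proves Theorem~\ref{th:main}(1). The rest of that theorem is proved in Section~\ref{s:vary}. Section~\ref{s:small} treats rank one and small dimensions, and Section~\ref{s:ex} contains the counterexamples.

\section{Hilbert geometry}\label{s:hilb}

\subsection{Distance and volume}

We use the same letter for a properly convex domain $\Om$ and for one of the two open cones above it. Automorphisms are lifted to the matrices of determinant $\pm1$ that preserve this cone. The open dual cone is $\Om^*$. We write $x\leq y$ if $y-x\in\overline\Om$. For vectors as for numbers, $x\lesssim y$ means that $x\leq cy$ for a constant $c>0$, and $x\asymp y$ means $x\lesssim y\lesssim x$. The Hilbert metric is
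\[
d_\Om(x,y)=\tfrac12\log\big(M(x/y)M(y/x)\big),\qquad M(x/y)=\inf\{\lambda: x\leq\lambda y\}=\sup_{\psi\in\Om^*}\frac{\psi(x)}{\psi(y)}.
\]
Thus $x\asymp y$ gives a bound on $d_\Om(x,y)$. Conversely, if $d_\Om(x,y)\leq\delta$ and some nonzero $\psi\in\overline{\Om^*}$ takes the same value at $x$ and $y$, then $e^{-2\delta}y\leq x\leq e^{2\delta}y$.

Distances and Busemann volumes increase when the domain shrinks. By Benz\'ecri's theorem, $\mathrm{PGL}(V)$ acts cocompactly on the space of pointed properly convex domains. Hence the volume of a ball of radius $R$ lies between two positive constants that depend only on $R$ and $d$. For all this see \cite[\S2 and \S8.3]{CM}.

Let $\pi:\Om\to\Om/\G$ be the projection. For a Borel set $E$ we have $\Vol(E)=\int_{\Om/\G}\#\{\g:y\in\g E\}\,dy$. Applied to $E=B(x,2R)$, this gives
\begin{equation}\label{eq:up}
\Vol\big(\pi B(x,R)\big)\lesssim 1/\#\{\g\in\G:d_\Om(x,\g x)\leq R\},
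\end{equation}
with a constant depending on $R$. In the other direction, if no point lies in $\g E_i$ for more than $k$ pairs $(\g,i)$, then
\begin{equation}\label{eq:low}
\Vol\Big(\pi\bigcup_iE_i\Big)\geq\frac1k\sum_i\Vol(E_i).
\end{equation}

The characteristic function $\chi(x)=\int_{\Om^*}e^{-\psi(x)}d\psi$ is smooth, is invariant under automorphisms, and tends to infinity at the boundary \cite{Vi}. The function $\omega=\chi^{-1/(d+1)}$ is homogeneous of degree one. It is a power mean, with negative exponent, of linear forms. By the reverse Minkowski inequality it is therefore concave, and strictly so on every segment not contained in a ray.

\subsection{Limit set and duality}

Let $\G$ be non-elementary and preserve a round domain $\Om$. The tangent hyperplane $\xi^*$ at $\xi$ defines an equivariant homeomorphism from $\La$ onto the limit set $\La^*$ of $\G$ in $\Om^*$. The sets $\La$ and $\La^*$ do not depend on $\Om$ \cite{BM1}. Up to one global sign, neither do their lifts to the closed cones, which are determined by the inequalities $\eta^*(\xi)>0$ for $\xi\neq\eta$. So $C$ and the lift of $\G$ do not depend on $\Om$ either.

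\subsection{Parabolic subgroups}\label{s:par}

Assume \gf. Let $p$ be a parabolic point and $P$ its stabiliser. We also write $p$ and $p^*$ for fixed lifts, and $p\otimes p^*$ for the map $v\mapsto p^*(v)p$. Points of $\overline\Om\smallsetminus\{p\}$ are viewed in the affine chart $A=\{p^*=1\}$. Since $\partial\Om$ is $\mathcal C^1$ at $p$, every compact set $K\subset A$ satisfies $K+tp\subset\Om$ for large $t$. The \emph{height} of $x\in\overline\Om\cap A$ is
\[
\tau(x)=\max\{t:tp\leq x\}=\inf\{\psi(x):\psi\in\overline{\Om^*},\ \psi(p)=1\}.
\]
The horoballs at $p$ are the sets $\{\tau>T\}$.

\begin{fact}\label{fact}
\begin{enumerate}
\item The elements of $P$ fix $p$ and $p^*$, and their eigenvalues have modulus $1$. As $g\to\infty$ in $P$, the matrices $g/\|g\|$ accumulate only on positive multiples of $p\otimes p^*$ \cite[\S3 and Prop.~4.8]{CM}.
\item Some finite-index subgroup $P_0$ of $P$ is a cocompact lattice in its Zariski closure, which is the direct product $S\times U$ of a compact group and a unipotent group \cite[Lem.~7.6 and its proof]{CM}.
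\item The group $\G$ is finitely generated and has finitely many orbits of parabolic points \cite[\S9.2]{CM}.
\item If $T$ is large and $\g\{\tau>T\}$ meets $\{\tau>T\}$, then $\g\in P$. For every $T$, the group $P$ acts cocompactly on $\{x\in\overline C\cap A:\tau(x)\leq T\}$. The group $\G$ acts cocompactly on the complement in $C$ of any equivariant family of open horoballs at the parabolic points \cite{BM1}.
\end{enumerate}
\end{fact}

Fix $o\in\Om\cap A$, and $\ph\in\Om^*$ with $\ph(p)=1$. By Fact~\ref{fact}(1),
\begin{equation}\label{eq:norm}
\psi(go)\asymp\|g\|\qquad(g\in P),
\end{equation}
uniformly for $\psi$ in a compact subset of $\overline{\Om^*}\smallsetminus\R p^*$, and in particular for $\psi=\ph$.

For a compact set $K\subset\overline\Om\cap A$, let $C(K)=\conv(PK)+\R_+p$. Its elements have the form
\begin{equation}\label{eq:comb}
x=\sum_{i=0}^da_ig_ik_i+tp,\qquad a_i\geq0,\quad\sum a_i=1,\quad g_i\in P,\quad k_i\in K,\quad t\geq0.
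\end{equation}
We always number the terms so that $a_0$ is the largest weight. The set $PK\cup\{p\}$ is projectively compact, so it generates a closed convex cone, whose intersection with $A$ is $C(K)$. We write $C(o)$ for $C(\{o\})$.

\begin{lemma}\label{le:K}
\begin{enumerate}
\item For every compact $B\subset\Om$ there is a compact $K\subset\overline\Om\cap A$ such that $PK$ contains $\G B$ and $\La\smallsetminus\{p\}$. In particular $C\subset C(K)$.
\item Given $K$ and $\eps>0$, there is $T$ such that, for $x$ as in \eqref{eq:comb} and $x'=\sum a_ig_io+tp$,
\[
\pm(x-x')\leq\eps x'+Tp.
\]
In particular $x+p\asymp x'+p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Fact~\ref{fact}(4), the $\G$-orbit of a point of $C$ has bounded height. It therefore lies, together with $\La\smallsetminus\{p\}$, in $PK_0$ for a compact set $K_0\subset\overline C\cap A$. By strict convexity, a bounded neighbourhood of $K_0\cap\Om$ does not accumulate at $p$.

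(2) For $k\in K$, the points $o\mp(k-o)/\eps$ stay in a compact subset of $A$. Hence $\pm(k-o)\leq\eps o+Tp$ for some $T$. Apply $g_i$ and take the convex combination. The last claim follows by taking $\eps=1/2$.
\end{proof}

\section{Construction of round domains}\label{s:round}

\begin{proposition}\label{pr:round}
Let $\G$ be a discrete group preserving a properly convex domain $O$ and a compact set $\La\subset\partial O$ with at least two points. Suppose that:
\begin{enumerate}
\item[(a)] the orbits of compact subsets of $O$ accumulate only on $\La$;
\item[(b)] $O$ has a unique supporting hyperplane at each point of $\La$;
\item[(c)] the open segment between two distinct points of $\La$ lies in $O$.
\end{enumerate}
Then $O$ contains a $\G$-invariant round domain, which may be chosen to contain any given point of $O$.
\end{proposition}

\begin{proof}
By (c), $\conv(\La)\cap\partial O=\La$. We can thus choose countably many linear forms $\psi_n$, positive on $\La$, such that at each point of $\partial O\smallsetminus\La$ one of them is negative. Let $\omega$ be the concave function attached to $O$, and put
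\[
u_n(x)=\sum_{\g\in\G}\frac{\max(0,-\psi_n(\g x))^2}{\omega(x)}\qquad(x\in O).
\]
The sum is locally finite by (a). The function $(a,b)\mapsto a^2/b$ is convex, increasing in $a\geq0$ and decreasing in $b>0$. So $u_n$ is convex. It is also $\mathcal C^1$, invariant, homogeneous of degree one, and zero on $\conv(\La)\cap O$. For $\eps_n>0$ small enough, $u=\sum\eps_nu_n$ has the same properties, and $u<\omega$ at the given point. Let $\Om=\{u<\omega\}$. This is an invariant convex domain containing $\conv(\La)\cap O$.

The function $\omega-u$ is $\mathcal C^1$, is strictly concave on non-radial segments, and takes a positive value. Hence $\partial\Om\cap O$ is $\mathcal C^1$ and contains no segment. Near a point of $\partial O\smallsetminus\La$ we have $u\to\infty$ and $\omega\to0$, so $\partial\Om\cap\partial O=\La$. By (c), $\Om$ is strictly convex.

It remains to see that $\partial\Om$ is $\mathcal C^1$ at $\xi\in\La$. Let $x\in O$. Approximating $\xi$ by zeros of $u$ and using subadditivity, we get $u(x+t\xi)\leq u(x)$ for $t\geq0$. On the other hand $\chi(x+t\xi)\to0$ as $t\to\infty$, by dominated convergence. So $x+t\xi\in\Om$ for large $t$. A linear form that is nonnegative on $\Om$ and zero at $\xi$ is therefore nonnegative on $O$, and (b) concludes.
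\end{proof}

We use this proposition to make a round domain smaller or larger. In the next two lemmas, $\G$ is non-elementary and preserves a round domain $\Om$, and $B_n$ is the closed ball of radius $n$ about a point $o\in\Om$.

\begin{lemma}\label{le:cut}
For each $n\geq1$, let $\psi_n$ be a linear form that is positive on $\La\cup\G B_n$. There is an invariant round domain $\Om'\subset\Om$, containing $o$, on which all the $\psi_n$ are positive.
\end{lemma}

\begin{proof}
Let $E$ be the union of $\overline{\Om^*}$ and the rays spanned by the forms $\psi_n\circ\g$. This cone is closed. Indeed, take a projectively convergent sequence of forms $\psi_{n_j}\circ\g_j$. If $n_j\to\infty$, its limit is nonnegative on every ball. If $n_j$ is constant and $\g_j\to\infty$, its limit is nonnegative at each $x\in\Om$, because $\g_jx$ accumulates on $\La$.

Let $O$ be the set of vectors at which all nonzero elements of $E$ are positive. It is an invariant convex domain with $o\in O\subset\Om$, and its closed dual cone is the convex hull of $E$. All elements of $E$ are nonnegative on $\La$, and only the multiples of $\xi^*$ vanish at $\xi\in\La$. This gives (b) and (c) in Proposition~\ref{pr:round}, and (a) is inherited from $\Om$.
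\end{proof}

\begin{lemma}\label{le:wide}
There is an invariant round domain $\Om_w\supset\Om$ with the following property. If $x,y\in\overline\Om$ satisfy $\psi(x)\leq c\,\psi(y)$ for all $\psi\in\La^*$, then $x\leq2cy$ for the order of $\Om_w$.
\end{lemma}

\begin{proof}
Let $C^*$ be the cone over the convex hull of $\La^*$ in $\Om^*$. Define
\[
O=\{\alpha:\ \alpha-\psi\in\Om^*\text{ and }2\psi-\alpha\in\Om^*\text{ for some }\psi\in C^*\}.
\]
This is an invariant open convex cone with $C^*\subset O\subset\Om^*$. So (a) and (c) of Proposition~\ref{pr:round} hold for $O$ and $\La^*$.

To check (b), let $\xi\in\La$ and $\alpha\in\Om^*$, and choose $\psi\in C^*$ with $\alpha(\xi)=\frac32\psi(\xi)$. The forms $\alpha-\psi$ and $2\psi-\alpha$ are positive at $\xi$. As $\partial\Om^*$ is $\mathcal C^1$ at $\xi^*$, adding $t\xi^*$ to them gives elements of $\Om^*$ for large $t$. Then $\alpha+3t\xi^*\in O$, as one sees using $\psi+2t\xi^*\in C^*$. Hence every hyperplane supporting $O$ at $\xi^*$ supports $\Om^*$.

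Let $\Om_w$ be the dual of an invariant round domain contained in $O$. For $\alpha\in\Om_w^*$ and the corresponding $\psi\in C^*$, we have $\alpha(x)\leq2\psi(x)\leq2c\,\psi(y)\leq2c\,\alpha(y)$.
\end{proof}

\section{Gromov-hyperbolicity in a given domain}\label{s:given}

In Sections~\ref{s:given} to~\ref{s:small}, $\G$ satisfies \gf{} and we keep the notation of \S\ref{s:par}.

\subsection{A criterion}

Consider the following condition on the parabolic point $p$, for the order of $\Om$:
\begin{equation}\tag{T}\label{T}
o+go\asymp o+\|g\|\,p\qquad(g\in P).
\end{equation}
It does not depend on $o\in\Om\cap A$, and it is enough to check it on a finite-index subgroup of $P$.

\begin{theorem}\label{th:crit}
The space $(C,d_\Om)$ is Gromov-hyperbolic if and only if \eqref{T} holds at every parabolic point.
\end{theorem}

We first show that, under \eqref{T}, the cusp is a hyperbolic cone over $P$ in the sense of \cite{BS}, up to an additive error.

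\begin{lemma}\label{le:cone}
Suppose that \eqref{T} holds at $p$.
\begin{enumerate}
\item The group $P$ is almost ultrametric and $\|g^{-1}\|\asymp\|g\|$ on $P$.
\item For every $x\in C$ there are $g\in P$ and $t\geq1$ such that $x+p\asymp go+tp$, with uniform constants.
\item For $g,h\in P$ and $s,t\geq1$, put $D=\max(\|g^{-1}h\|,\|h^{-1}g\|,s,t)$. Then
\[
d_\Om(go+sp,\ ho+tp)=\log D-\tfrac12\log(st)+O(1).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Apply $\ph\circ h$ to $go\lesssim o+\|g\|p$, apply $\ph\circ g^{-1}$ to $\|g\|p\lesssim o+go$, and use \eqref{eq:norm}.

(2) By Lemma~\ref{le:K} we may replace $x$ with $x'=\sum a_ig_io+tp$. After translating by $g_0^{-1}$, we may assume $g_0=1$. Then $x'\geq o/(d+1)$, so
\[
x'\asymp\sum a_i(o+g_io)+tp\asymp o+\Big(t+\sum a_i\|g_i\|\Big)p.
\]

(3) We may assume $g=1$. By \eqref{T}, $ho+tp\lesssim(D/s)(o+sp)$. Testing against $\ph$ and $p^*$ shows that the factor $D/s$ is optimal up to a constant. Symmetrically, $M\big((o+sp)/(ho+tp)\big)\asymp D/t$.
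\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
Suppose that $C$ is hyperbolic, and take $o\in C$. Passing to a limit, the triangles with vertices $o$, $go$, $p$ are uniformly thin. By connectedness, some point $u\in[o,go]$ is uniformly close to both other sides. Thus
\[
u\asymp o+tp\asymp go+t'p\qquad\text{for some }t,t'\geq0.
\]
Applying $\ph$ gives $\|g\|+t'\asymp1+t\asymp\ph(u)\lesssim\|g\|$, so $1+t\asymp\|g\|$. Since $p\lesssim o$, we obtain $u\asymp o+\|g\|p$. Now $u\leq o+go$ and $go\lesssim u$ give \eqref{T}.

Conversely, assume \eqref{T} at every parabolic point. By Lemma~\ref{le:cone}(1), the symmetric function $D$ on pairs of points of $P\times[1,\infty)$ satisfies $D(x,z)\lesssim\max(D(x,y),D(y,z))$. It follows that
\[
D(x,y)D(z,w)\lesssim\max\big(D(x,z)D(y,w),\ D(x,w)D(y,z)\big).
\]
Indeed, if $D(x,z)$ is the smallest of the four numbers on the right, then $D(x,y)\lesssim D(y,z)$ and $D(z,w)\lesssim D(x,w)$; the other cases are symmetric. By Lemma~\ref{le:cone}(2) and (3), the convex set $C+p$ therefore satisfies Gromov's four-point condition. So its triangles are $\delta$-thin for some $\delta$.

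Let $u\in[x,y]$ be a point on a side of a triangle $xyz$ of $C$. We must bound its distance to $[x,z]\cup[y,z]$.

Suppose first that $\tau(u)\geq2e^{2\delta}$. The translate of the triangle by $p$ is $\delta$-thin, so there is $w\in[x,z]\cup[y,z]$ with $d_\Om(u+p,w+p)\leq\delta$. Then $w+p\geq e^{-2\delta}u\geq2p$. Hence $w\leq w+p\leq2w$, and likewise for $u$. This gives $d_\Om(u,w)\leq\delta+\log2$.

By Fact~\ref{fact}(3) and (4), it remains to treat the case where $u$ lies in a fixed compact subset of $\Om$. If there were no bound, we would obtain in the limit $x,y,z\in\overline\Om$ such that $[x,y]$ meets $\Om$ while $[x,z]$ and $[y,z]$ lie in $\partial\Om$. Strict convexity would force $x=z=y$, which is absurd.
\end{proof}

\subsection{Volume}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
By Fact~\ref{fact}(3) and (4), it suffices to bound, for each $p$, the volume of the image in $\Om/\G$ of the $1$-neighbourhood of $C\cap\{\tau>1\}$. On this set $x\asymp x+p$. By Lemma~\ref{le:cone}(2), the neighbourhood is covered by the $P$-translates of the balls $B(o+2^jp,R)$, $j\geq0$, for some $R$. By Lemma~\ref{le:cone}(3), after increasing $R$, every $g\in P$ with $\|g\|\leq2^j$ moves $o+2^jp$ by at most $R$. An element $\g\in P$ of infinite order satisfies $\|\g^n\|\lesssim n^d$, so there are $\gtrsim2^{j/d}$ such elements $g$. By \eqref{eq:up}, the volume is $\lesssim\sum_j2^{-j/d}<\infty$.
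\end{proof}

\section{Gromov-hyperbolicity as the domain varies}\label{s:vary}

\subsection{In some domain}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
The condition is necessary by Theorem~\ref{th:crit} and Lemma~\ref{le:cone}(1).

Suppose that $P$ is almost ultrametric. Since the eigenvalues of $g\in P$ have modulus $1$, the Cayley--Hamilton theorem expresses $g^{-1}$ as a combination of $1,g,\dots,g^d$ with bounded coefficients. So $\|g^{-1}\|\lesssim\|g\|$, and consequently
\[
\|h\|+\|hg\|\asymp\|h\|+\|g\|\qquad(g,h\in P).
\]
The group $P$ acts cocompactly on $\La^*\smallsetminus\{p^*\}$. Each element of this set is thus proportional to a form $\psi\circ h$, with $h\in P$ and $\psi$ in a fixed compact subset of $\overline{\Om^*}\smallsetminus\R p^*$. By \eqref{eq:norm}, the values of $\psi\circ h$ at $o+go$ and at $o+\|g\|p$ are comparable to the two sides of the last display. The values of $p^*$ at these vectors are $2$ and $1$. So \eqref{T} holds in the domain $\Om_w$ of Lemma~\ref{le:wide}. This domain does not depend on $p$, and Theorem~\ref{th:crit} applies.
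\end{proof}

\subsection{In every domain}

Write $S\times U=P_0F$ with $F$ compact. The groups $S$ and $U$ fix $p$ and $p^*$, so the convergence statement of Fact~\ref{fact}(1) also holds for $U$. Let $X\neq0$ lie in the Lie algebra of $U$, and let $m$ be the largest integer with $X^m\neq0$. Letting $t\to\pm\infty$ in $\exp(tX)/|t|^m$, we find that
\begin{equation}\label{eq:top}
m\text{ is even and }X^m\text{ is a positive multiple of }p\otimes p^*.
\end{equation}
If $\g=s\exp X\in P_0$ with $s\in S$, then $\|\g^n\|\asymp|n|^m$ for $n\neq0$, and the largest Jordan block of $\g$ has size $m+1$. We call $m$ the \emph{degree} of $\g$. Every parabolic element of $P$ has a power in $P_0$, with Jordan blocks of the same sizes.

Averaging over $S$ and then adding a large multiple of $p$, we choose $o\in A$ fixed by $S$ with $Fo\subset\Om$. Then $Uo\subset\Om$. Moreover $\g^no=\exp(nX)o$ is a polynomial in $n$ of degree at most $d$.

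\begin{proposition}\label{pr:quad}
If all parabolic elements of $P_0$ have degree $2$, then \eqref{T} holds at $p$ in every invariant round domain.
\end{proposition}

\begin{proof}
The domain $\Om$ above is arbitrary. For $g=s\exp X\in P_0$ we have $X^3=0$ and $X^2o=cp$ with $c=c(g)\geq0$. Therefore
\[
o+go=2\exp(X/2)o+\tfrac c4p,\qquad go+g^{-1}o=2o+cp.
\]
The first equality gives $cp\leq4(o+go)$ and the second gives $go\leq2o+cp$. So $o+go\asymp o+cp$. Applying $\ph$ shows that $1+c\asymp\|g\|$.
\end{proof}

The converse is the main step. Together with Proposition~\ref{pr:quad} and Theorem~\ref{th:crit}, it proves Theorem~\ref{th:main}(3).

\begin{proposition}\label{pr:rigid}
If \eqref{T} holds at $p$ in every invariant round domain, then all parabolic elements of $P_0$ have degree $2$.
\end{proposition}

The idea is to rescale the cusp and to show that, in the limit, the orbit of $o$ is the whole boundary of its convex hull. Such a homogeneous convex hypersurface must be a paraboloid. We use the theorem of J\"orgens, Calabi and Pogorelov \cite{Po}: a smooth convex function on $\R^r$ whose Hessian determinant is a positive constant is a quadratic polynomial.

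\begin{proof}
\emph{Step 1. There are a compact set $K\subset\overline\Om\cap A$ containing $o$ and a constant $c>0$ such that}
\begin{equation}\label{eq:push}
\tfrac12(o+go)-c\|g\|p\in C(K)\qquad(g\in P).
\end{equation}
Let $K_n$ be given by Lemma~\ref{le:K}(1) for the ball $B_n$. If the claim fails, there are $g_n\in P$ such that $z_n=\frac12(o+g_no)-\frac1n\|g_n\|p$ is not in $C(K_n)$. Choose a linear form $\psi_n$ that is positive on $PK_n\cup\{p\}$ and negative at $z_n$. Lemma~\ref{le:cut} gives an invariant round domain $\Om'\ni o$ whose closed cone contains no $z_n$. This contradicts \eqref{T} in $\Om'$.

From now on we replace $P$ with $P_0$, enlarging $K$ accordingly.

\smallskip
\emph{Step 2. Rescaling.} Let $\g\in P$ have degree $m$. Put $t_j=\|\g^j\|$ and $e_j=o+t_jp$. By Benz\'ecri's theorem, along a subsequence there are $L_j\in\mathrm{GL}(V)$ such that $L_je_j$ is a fixed vector $e$ and the cones $L_j\Om$ converge to a properly convex open cone $\Om_\infty\ni e$. A sequence $L_jv_j$ is bounded if and only if $\pm v_j\lesssim e_j$. It tends to $0$ if $\pm v_j\leq\eps_je_j$ with $\eps_j\to0$. After extraction,
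\[
L_jo\to o_\infty,\qquad t_jL_jp\to p_\infty,\qquad p^*\circ L_j^{-1}\to p_\infty^*,\qquad t_j^{-1}\ph\circ L_j^{-1}\to\ph_\infty,
\]
with $\ph_\infty(p_\infty)=1$. We may also assume that the groups $L_jPL_j^{-1}$ converge to a closed subgroup $G$ of $\mathrm{GL}(V)$, and that the closed sets $L_jC(o)$ converge to a set $Z\subset V$, both in the Chabauty topology. We record three properties.
\begin{itemize}
\item The set $Z$ is closed and convex, lies in $\overline{\Om_\infty}\cap\{p_\infty^*=1\}$, and is stable under adding $\R_+p_\infty$. The group $G$ preserves $Z$ and fixes $p_\infty$ and $p^*_\infty$. The eigenvalues of its elements have modulus $1$.
\item If $g_j\in P$ and $\|g_j\|\lesssim t_j$, then $g_j^{\pm1}e_j\lesssim e_j$ by \eqref{T} and Lemma~\ref{le:cone}(1). So $L_jg_jL_j^{-1}$ subconverges to an element of $G$.
\item If $x_j\in C(K)$ and $L_jx_j$ converges, then the limit is in $Z$. This follows from Lemma~\ref{le:K}(2), since $\eps$ is arbitrary and $p\leq e_j/t_j$.
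\end{itemize}

Call $x\in Z$ \emph{lowest} if $x-\eps p_\infty\notin Z$ for all $\eps>0$. Since $\ph_\infty\geq0$ on $Z$, every line of direction $p_\infty$ that meets $Z$ contains a lowest point.

\smallskip
\emph{Step 3. The lowest points of $Z$ form the orbit $Go_\infty$.} As $G$ preserves the set of lowest points, it suffices to show that a lowest point $x$ lies in $Go_\infty$. Write $x=\lim L_jx_j$ with $x_j=\sum a_ig_io+sp$, where $a_i$, $g_i$ and $s$ depend on $j$. We pass to subsequences freely. Since $\ph(x_j)\lesssim t_j$, we have $\|g_0\|\lesssim t_j$. Moving $x$ by an element of $G$, we may thus assume $g_0=1$. Put
\[
\sigma_j=s+\sum_{i\geq1}a_i\|g_i\|.
\]
Since $a_0\geq a_i$, the point $x_j-sp$ is a convex combination of the midpoints $\frac12(o+g_io)$, $i\geq1$, with weights $2a_i/d$, and of points of $Po$. By \eqref{eq:push}, $x_j-c'\sigma_jp\in C(K)$ for a constant $c'>0$. If $\sigma_j\geq\eps t_j$ for infinitely many $j$, then $x-c'\eps p_\infty\in Z$, which is excluded. Hence $\sigma_j/t_j\to0$.

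Now $x_j-o=\sum_{i\geq1}a_i(g_io-o)+sp$, and $L_j(sp)\to0$. We show that the image under $L_j$ of each other term also tends to $0$.

If $a_i\to0$, this follows from $0\leq a_ig_io\lesssim a_io+\sigma_jp$. Otherwise we may assume that $a_i$ is bounded below. Then $\|g_i\|/t_j\to0$, and $L_jg_iL_j^{-1}\to g\in G$. As $P$ is almost ultrametric, $\|g_i^n\|/t_j\to0$ for each fixed $n\geq1$. Passing to the limit in \eqref{T} gives $0\leq g^no_\infty\lesssim o_\infty$ for the order of $\Om_\infty$, with a constant independent of $n$. But $n\mapsto g^no_\infty$ is a polynomial, being a limit of polynomials of degree at most $d$. It is therefore constant, and $go_\infty=o_\infty$.

We conclude that $x=o_\infty$.

\smallskip
\emph{Step 4. The orbit is a paraboloid.} Let $Y$ be the projection of $Z$ along $p_\infty$. Then $Z$ is the epigraph of a convex function $f$ on the convex set $Y$, and the graph of $f$ is $Go_\infty$. The group $G$ acts transitively on $Y$ by affine maps whose linear parts have eigenvalues of modulus $1$. In particular $Y$ is open in its affine span.

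In fact $Y$ is equal to its affine span. Otherwise, its quotient by the largest linear space of translations preserving it would be an open convex set of positive dimension containing no line. The group $G$ would act on this set transitively and preserve Lebesgue measure. The characteristic function of the cone over it would then be constant on it, whereas it tends to infinity at the boundary.

Since the Lie group $G$ acts transitively on $Y$, the function $f$ is smooth. Its epigraph contains no line, so the image of its gradient has nonempty interior. By Sard's theorem, $\Hess f$ is positive definite at some point. For $g\in G$, the function $f\circ g-f$ is affine, because $g$ fixes $p_\infty$. So $G$ preserves $\Hess f$ as well as Lebesgue measure, and $\det\Hess f$ is a positive constant. By the J\"orgens--Calabi--Pogorelov theorem, $f$ is quadratic. Hence $G$ acts on $Y$ by isometries of the Euclidean metric $\Hess f$, and $\|g^no_\infty\|=O(n^2)$ for every $g\in G$. (If $Y$ is a point, this bound is trivial.)

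Finally, let $g\in G$ be a limit of $L_j\g^jL_j^{-1}$. By \eqref{eq:norm},
\[
\ph_\infty(g^no_\infty)=\lim_j\frac{\ph(\g^{jn}o)}{\|\g^j\|}\gtrsim n^m.
\]
So $m=2$.
\end{proof}

\section{Rank one and small dimensions}\label{s:small}

\subsection{Cusps of rank one}

\begin{proposition}\label{pr:rank1}
Suppose that $P$ is virtually cyclic and that $\g\in P_0$ has degree $m>2$. Then \VF{} fails in some invariant round domain.
\end{proposition}

\begin{proof}
Write $\g=s\exp X$. Choose an $S$-invariant linear form $\alpha$ with $\alpha(p)=1$, and put $\beta=\alpha\circ X^{m-2}$. Then $\beta(p)=0$. By \eqref{eq:top}, there is $c>0$ such that
\[
\beta(\g^nx)=\beta(x)+n\beta(Xx)+cn^2\qquad(x\in A).
\]
So $\beta(gx)\to+\infty$ as $g\to\infty$ in $P$, uniformly for $x$ in compact subsets of $A$.

Take $o\in C$, and let $K_n$ be given by Lemma~\ref{le:K}(1) for the ball $B_n$. Choose $c_n$ so that $\beta_n=\beta+c_np^*$ is positive on $PK_n$. Put $\psi_n=\beta_n+\eps_n\ph$, where $\eps_n\in(0,1)$ will be fixed below. Let $\Om'$ be given by Lemma~\ref{le:cut}.

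Fix $n$ and consider the points $x_i=o+2^ip\in C$ for $i_0\leq i\leq\log_2(1/\eps_n)$, where $i_0$ is a large constant depending only on $\Om$ and $o$. Suppose that $d_{\Om'}(x_i,gx_{i'})\leq2$ with $g\in\G$. Then $d_\Om(x_i,gx_{i'})\leq2$, so the heights in $\Om$ of these two points are comparable. By Fact~\ref{fact}(4) we get $g\in P$, and then $|i-i'|\lesssim1$. Moreover
\[
\beta_n(go)\leq\psi_n(gx_{i'})\leq e^4\psi_n(x_i)\leq e^4\big(\beta_n(o)+\ph(o)+1\big).
\]
So, for each $i$, the number of such pairs $(g,i')$ is at most a number $k_n$ that depends neither on $\eps_n$ nor on $\Om'$. Apply \eqref{eq:low} to the unit balls of $\Om'$ centred at the $x_i$. The $1$-neighbourhood of $C/\G$ has volume $\gtrsim(\log_2(1/\eps_n)-i_0)/k_n$. We choose $\eps_n$ so that this quantity exceeds $n$.
\end{proof}

\subsection{Dimension at most 4}

\begin{lemma}\label{le:dim4}
If $d\leq4$ and some element of $P_0$ has degree greater than $2$, then $P$ is virtually cyclic.
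\end{lemma}

\begin{proof}
By \eqref{eq:top}, $d=4$ and the Lie algebra $\mathfrak u$ of $U$ contains a matrix $X$ with a single Jordan block. Suppose that $\dim\mathfrak u\geq2$. As $\mathfrak u$ is nilpotent, the centraliser of $X$ in $\mathfrak u$ has dimension at least $2$. It consists of polynomials in $X$, so it contains a nonzero element $X'=aX^2+bX^3+cX^4$. By \eqref{eq:top}, $X'^2\neq0$, so we may take $a=1$. Then
\[
t^{-4}\exp\big(tX-\tfrac12t^2X'\big)\longrightarrow\big(\tfrac1{24}-\tfrac14+\tfrac18\big)X^4=-\tfrac1{12}X^4\qquad(t\to\infty).
\]
The limit is a negative multiple of $p\otimes p^*$, which is impossible. Hence $\dim U=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:small}]
All the conditions imply \gf, so we may assume it. By hypothesis or by Lemma~\ref{le:dim4}, for each $p$, either all parabolic elements of $P_0$ have degree $2$ or $P$ is virtually cyclic. In the first case $P$ is almost ultrametric by Proposition~\ref{pr:quad} and Lemma~\ref{le:cone}(1). In the second case it is so because $\|g\|\asymp(1+|g|)^m$, where $|g|$ is the word length. By Theorem~\ref{th:main}, $\Hyp_\exists$ and $\VF_\exists$ hold.

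If $\Hyp_\forall$ holds, so does $\VF_\forall$. If it fails, some parabolic element has degree greater than $2$, and $\VF_\forall$ fails by Proposition~\ref{pr:rank1}.
\end{proof}

\section{Counterexamples}\label{s:ex}

The implications in Theorem~\ref{th:diagram} follow from Theorems~\ref{th:old} and~\ref{th:main}(1). Examples (a) to (d) exclude all the others. It remains to construct (a), (b) and (c).

\subsection{Groups with a prescribed cusp}

\begin{proposition}\label{pr:pp}
Let $P_1\simeq\Z^r$, $r\geq1$, be a discrete subgroup of $\mathrm{SL}(V)$ fixing a vector $p$ and a form $p^*$ with $p^*(p)=0$. Suppose that $g/\|g\|$ accumulates only on positive multiples of $p\otimes p^*$ as $g\to\infty$ in $P_1$. Let $\iota$ be a linear involution with $p^*(\iota p)=1$, and let $P$ be the group of $\nu$-th powers in $P_1$.

For $\nu$ large, $\G=\langle P,\iota\rangle$ is discrete and non-elementary, preserves a round domain, and satisfies \gf. Its parabolic points form the orbit of $p$, whose stabiliser is $P$. The vectors $p$, $\iota p$ lie above $\La$ and the forms $p^*$, $\iota p^*$ lie above $\La^*$.
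\end{proposition}

\begin{proof}
Put $o=p+\iota p$ and $o^*=p^*+\iota p^*$, and use an $\iota$-invariant Euclidean structure. Let $\Vc,\Wc,\Vc^*,\Wc^*$ be the closed cones over small balls centred at $p,o,p^*,o^*$. We take them so small that $\Vc$, $\iota\Vc$, $\Wc$ are projectively disjoint, that $\Vc^*$ is positive on $\iota\Vc\cup\Wc$, and that $\Wc^*$ is positive on $\Vc\cup\iota\Vc\cup\Wc$. For $\nu$ large, each $g\in P\smallsetminus\{1\}$ maps $\iota\Vc\cup\Wc$ into $\Vc$ and is projectively $\frac12$-Lipschitz on $\iota\Vc$. The same holds in the dual. By ping-pong, $\G$ is discrete and is the free product of $P$ and $\langle\iota\rangle$.

A \emph{code} is a finite or infinite sequence $(\epsilon;g_1,g_2,\dots)$ with $\epsilon\in\{0,1\}$ and $g_i\in P\smallsetminus\{1\}$. Put $w_n=\iota^\epsilon(g_1\iota)\cdots(g_n\iota)$. To a code of length $n$ we attach the point $\xi=w_np$. To an infinite code we attach the intersection $\xi$ of the nested sets $w_n\Vc$. We define $\xi^*$ in the same way. Let $\La$ and $\La^*$ be the sets of these points.

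Every element of $\G$ has the form $w_n$ or $w_n\iota$. Given a sequence of distinct elements $\g_j$, we can extract so that either every letter is eventually constant, or the first letter that is not tends to infinity in $P$. Then $\g_j\Wc$ and $\g_j\Wc^*$ converge to the points $\xi$ and $\xi^*$ of one code. Thus $\La$ and $\La^*$ are the accumulation sets of $\G\Wc$ and $\G\Wc^*$. In particular they are compact and invariant.

If $\xi$ and $\eta$ have different codes, then $\eta^*(\xi)>0$. Indeed, after cancelling the common prefix and at most one more letter, we have $(\xi,\eta^*)\in\iota\Vc\times\Vc^*$ or $(\xi,\eta^*)\in\Vc\times\iota\Vc^*$.

Let $O$ be the cone on which all nonzero elements of the closed cone $E=\G\Wc^*\cup\La^*$ are positive. It is open, properly convex and invariant, and it contains $\Wc\smallsetminus\{0\}$. As for any automorphisms of such a cone, $\|\g x\|\asymp\|\g\|$ for $x$ in a compact subset of $O$, and similarly in the dual. Since $(\g o^*)(\g o)=2$, we get $\xi^*(\xi)=0$ in the limit. Moreover, if $\g_j\Wc\to\xi$, then every limit of $\g_j/\|\g_j\|$ has image $\xi$ and does not vanish on $O$. This gives (a) in Proposition~\ref{pr:round}. The only elements of $E$ that vanish at $\xi\in\La$ are the multiples of $\xi^*$, the others being positive there. This gives (b) and (c). So $\G$ preserves a round domain $\Om\ni o$, with limit set $\La$.

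Distinct codes give distinct points, so the stabiliser of $p$ is $P$. Since $\La\smallsetminus\{p\}=P(\La\cap\iota\Vc)$, the points with a finite code are bounded parabolic. If $\xi$ has an infinite code, the ray $w_n^{-1}[o,\xi)$ joins $\iota\Vc$ to $\Vc$. By strict convexity it meets a fixed compact subset of $\Om$. So $\xi$ is conical.
\end{proof}

\begin{proof}[Construction of example (c)]
Let $V$ have basis $e_0,e_1,e_2,f_0,f_1$. Define $X$ by $Xe_0=e_1$, $Xe_1=e_2$, $Xf_0=f_1$ and $Xe_2=Xf_1=0$. Let $\iota$ exchange $e_0$ with $e_2$ and $e_1$ with $f_0$, and fix $f_1$. Apply Proposition~\ref{pr:pp} to $P_1=\exp(\Z X)$, with $p=e_2$ and $p^*=e_0^*$. The Jordan blocks have sizes $3$ and $2$, so $\G$ satisfies $\Hyp_\forall$.

The limit set contains $e_0$ and $\iota\exp(\nu X)e_0$, which is proportional to $\xi=e_0+\frac2\nu f_0+\frac2{\nu^2}e_2$. For $n\in\nu\Z$, the midpoint of $\exp(nX)\xi$ and $\exp(-nX)e_0$ is in $C$. Its $e_1$-coordinate is $0$ and its $f_1$-coordinate is $n/\nu$. The group $P$ shifts the $e_1$-coordinate by multiples of $\nu$, so these midpoints leave every compact subset of $(A/\R p)/P$. Hence \GF{} fails.
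\end{proof}

\subsection{Cusps defined by a polynomial}

Let $N\geq0$ be a proper polynomial on $\R^r$ with $N(0)=0$. Suppose that for some $\theta\in(0,\frac12]$,
\begin{equation}\label{eq:hypo}
|\partial^\alpha N|\lesssim(1+N)^{1-\theta}\qquad\text{for all }\alpha\neq0.
\end{equation}
This is a form of H\"ormander's hypoellipticity condition. Let $W'$ be the span of the derivatives $\partial^\alpha N$ with $\alpha\neq0$. Put $W=\R N\oplus W'$ and $V=W^*$. The group $\R^r$ acts on $V$ by translations, with $g\cdot\ev_x=\ev_{x+g}$, where $\ev_x$ is evaluation at $x$.

Let $p^*$ be the constant polynomial $1$. Define $p\in V$ by $p(N)=1$ and $p(W')=0$. By Taylor's formula and \eqref{eq:hypo}, the matrix of $g$ divided by $N(g)$ tends to $p\otimes p^*$. In particular $\|g\|\asymp1+N(g)$. Let $\iota$ exchange $p$ and $\ev_0$ and fix the common kernel of the forms $1$ and $N$. Then $\iota p^*=N$.

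Proposition~\ref{pr:pp} gives a group $\G_N$ satisfying \gf, with cusp group $P=\nu\Z^r$. For all $g\in P$, the vector $\ev_g$ lies above $\La$ and the form $N(\cdot+g)$ lies above $\La^*$. In particular $\La$ spans $V$.

We shall use the following polynomials on $\R^{2n}=\R^n\times\R^n$:
\[
N_n(x)=Q(x)^4+|x|^6,\qquad Q(x',x'')=\langle x',x''\rangle.
\]
A derivative of positive order of $Q^4$ is a sum of terms $Q^{4-j}R_j$ with $1\leq j\leq4$ and $\deg R_j\leq j$. Since $|Q|\leq N_n^{1/4}$ and $|x|\leq N_n^{1/6}$, condition \eqref{eq:hypo} holds with $\theta=1/12$. For a unit vector $v$ we have $N_n(tv,0)=N_n(0,tv)=t^6$ and $N_n(tv,tv)\geq t^8$. So the cusp group is not almost ultrametric.

\subsection{Infinite volume in every domain}

At large scales $N_n$ is close to $Q^4$, whose symmetry group has dimension quadratic in $n$. The cusp group only has rank $2n$, and is too small to identify the many pieces of $C$ that these symmetries produce. This gives example (a).

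\begin{theorem}
Let $n\geq22$ and $\G=\G_{N_n}$. Then $C/\G$ has infinite volume in every $\G$-invariant round domain $\Om$.
\end{theorem}

\begin{proof}
Write $N=N_n$, and let $W_0$ be the span of $Q^4$ and its derivatives.

\smallskip
\emph{Dimensions.} The map $f\mapsto f(\partial)Q^4$ is injective on homogeneous polynomials of degree $4$. Indeed, over $\mathbb C$ we may replace $Q$ with $|x|^2$. Then $|x|^8$ is a positive multiple of $\int_{|u|=1}\langle x,u\rangle^8du$, so $f(\partial)^2|x|^8$ is a positive multiple of $\int_{|u|=1}f^2$, which is nonzero for real $f\neq0$. Injectivity in lower degrees follows.

Hence $W_0$ is the direct sum of the space of polynomials of degree at most $4$ and the lines spanned by the $\partial^\alpha Q^4$ with $|\alpha|\leq3$. The derivatives of $N$ of order at least $4$ have degree at most $4$. So $\dim W\leq\dim W_0$, and in case of equality $W$ contains all polynomials of degree at most $4$.

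Since $\Z^{2n}$ is Zariski dense, we can choose $u_i,v_j\in\Z^{2n}$, for $0\leq i,j<\dim W_0$, such that the $\ev_{u_i}$ form a basis of $W_0^*$ and the $Q(\cdot+v_j)^4$ form a basis of $W_0$. The matrix $M=\big(Q(u_i+v_j)^4\big)$ is invertible, with nonnegative entries.

\smallskip
\emph{Many pieces of definite volume.} Let $\lambda$ be a large multiple of $\nu$. Let $J$ range over the antisymmetric integer $n\times n$ matrices with entries at most $\lambda$ in absolute value. There are at least $\lambda^{n(n-1)/2}$ of them. The map $b_J(x',x'')=(x'+Jx'',x'')$ preserves $Q$, and $\|b_J^{\pm1}\|\lesssim\lambda$. Put $L_J=\lambda^4b_J$, so that $L_J\Z^{2n}\subset P$. Uniformly in $J$ and for bounded $x$,
\[
\lambda^{-32}N(L_Jx)=Q(x)^4+\lambda^{-8}|b_Jx|^6=Q(x)^4+O(\lambda^{-2}).
\]
Consider the vectors $\xi_i=\ev_{L_Ju_i}$, which lie above $\La$, and the forms $\eta_j=\lambda^{-32}N(\cdot+L_Jv_j)$, which lie above $\La^*$. The matrix $(\eta_j(\xi_i))$ tends to $M$ as $\lambda\to\infty$. So $\dim W=\dim W_0$, and for large $\lambda$ the $\xi_i$ and the $\eta_j$ are bases of $V$ and $V^*$. Let
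\[
E_J=\Big\{\Big[\sum a_i\xi_i\Big]:1\leq a_i\leq2\Big\}\subset C.
\]
The domain $\Om$ is contained in the simplex $\{\eta_j>0\text{ for all }j\}$. In the coordinates $\eta_j$ this simplex is fixed, and $E_J$ converges to a fixed compact convex subset of it with nonempty interior. Hence $\Vol_\Om(E_J)\gtrsim1$, uniformly in $\lambda$ and $J$.

\smallskip
\emph{Few overlaps.} Viewed in $A$, a point $y\in E_J$ is given by a probability measure on the points $L_Ju_i$, with weights bounded below. Its height tends to infinity with $\lambda$, uniformly. Otherwise, by Fact~\ref{fact}(4), the form $N$ would be bounded at some $P$-translate of $y$. Then $L_J(u_0-u_1)$ would be bounded, whereas its norm is $\gtrsim\lambda^3$.

Let $\lambda$ be large and suppose that $y\in E_J\cap hE_{J'}$ with $h\in\G$. By Fact~\ref{fact}(4), $h\in P$. Since $W$ contains the polynomials of degree at most $2$, the two measures that represent $y$ have the same mean and the same covariance. The means give $|h|\lesssim\lambda^5$, which leaves $\lesssim\lambda^{10n}$ possibilities for $h$. The covariances give
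\[
b_J\Sigma\,b_J^{\mathsf T}=b_{J'}\Sigma'\,b_{J'}^{\mathsf T},
\]
where $\Sigma$ and $\Sigma'$ are the covariances of measures on the $u_i$ with weights bounded below. The $u_i$ span $\R^{2n}$ affinely, so $\Sigma$ and $\Sigma'$ lie in a fixed compact set of positive definite matrices. Thus $b_{J'}^{-1}b_J=b_{J-J'}$ is bounded, which leaves a bounded number of possibilities for $J'$.

By \eqref{eq:low}, $\Vol(C/\G)\gtrsim\lambda^{n(n-1)/2-10n}$. For $n\geq22$ this tends to infinity with $\lambda$.
\end{proof}

\subsection{Finite volume in every domain}

Adding enough quadratic variables to a cusp makes its volume finite.

\begin{proposition}\label{pr:stab}
Let $N$ satisfy \eqref{eq:hypo}, and put $w=\dim W$. Let $\widetilde N(x,c)=N(x)+|c|^2$, with $c\in\R^k$. If $k>2(w-1)/\theta$, then $\G_{\widetilde N}$ satisfies $\VF_\forall$.
\end{proposition}

\begin{proof}
The polynomial $\widetilde N$ satisfies \eqref{eq:hypo} with the same $\theta$. As coordinates on $A$ we take $c_1,\dots,c_k$, the form $\widetilde N$, and $w-2$ elements of $W'$.

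Let $\Om$ be any invariant round domain, and let $o=\ev_0+Tp\in\Om$ with $T\geq0$. By Fact~\ref{fact} and Lemma~\ref{le:K}, it suffices to show that, for every $R$, the $R$-neighbourhood of $C(o)+p$ has finite volume modulo $P$. Up to $P$, a point of $C(o)+p$ has the form $x=\sum a_ig_io+tp$ with $g_0=0$ and $t\geq1$. Then $x\gtrsim o$ and $x\geq p$. Put $\ell=\widetilde N(x)$, so that $\ell\geq\sum a_i(1+\widetilde N(g_i))$. All coordinates of $x$ are $O(\ell)$, and $|c(x)|^2\leq\ell$.

\smallskip
\emph{Height.} Let $\psi\in\overline{\Om^*}$ satisfy $\psi(p)=1$. Then $\psi=\widetilde N+f$, where $f$ is a combination of derivatives of $\widetilde N$ of positive order. We have $\psi(x)\geq1$ and $\|\psi\|\lesssim\psi(o)\lesssim\psi(x)$. By \eqref{eq:hypo} and Jensen's inequality, $|f(x)|\lesssim\psi(x)\ell^{1-\theta}$. So $\ell=\psi(x)-f(x)\lesssim\psi(x)\ell^{1-\theta}$. Taking the infimum over $\psi$ gives $\tau(x)\gtrsim\ell^\theta$.

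\smallskip
\emph{Small displacements.} For $b\in\nu\Z^k$, let $T_b\in P$ be the translation by $b$ in the variable $c$. For every $y\in A$,
\begin{equation}\label{eq:Tb}
T_by+T_{-b}y=2y+2|b|^2p.
\end{equation}
If $|b|^2\leq\tau(x)$, this gives $T_{\pm b}x\leq4x$, so $d_\Om(x,T_bx)\leq\log4$. Hence $\gtrsim\ell^{\theta k/2}$ elements of $P$ move $x$ by at most $\log4$.

\smallskip
\emph{Covering.} Choose $b$ so that $y=T_bx$ has bounded $c$-coordinates. Since $|b|^2\lesssim\ell$, the other $w-1$ coordinates of $y$ are still $O(\ell)$. We claim that $\pm v\lesssim\|v\|y$ for all $v\in\ker p^*$.

If $c(v)=0$, then $v$ is fixed by $T_b$, and the claim follows from $\pm v\lesssim\|v\|o\lesssim\|v\|x$. Next, let $b'$ range over the standard basis of $\nu\Z^k$. The vectors $v=T_{b'}y-y$ are bounded and have $c(v)=b'$. They satisfy $\pm v\lesssim y$, by \eqref{eq:Tb} and $p\leq y$. These two cases imply the claim.

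Thus the unit Hilbert ball about $y$ contains a Euclidean ball of $A$ of fixed radius. Modulo $P$, the points $x$ with $2^j\leq\ell<2^{j+1}$ are therefore covered by $\lesssim2^{j(w-1)}$ unit balls centred at such points. By \eqref{eq:up}, the volume we want is
\[
\lesssim\sum_{j\geq0}2^{j(w-1-\theta k/2)}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Construction of example (b)]
Apply Proposition~\ref{pr:stab} to $N=N_1$. The cusp group of $\G_{\widetilde N}$ is not almost ultrametric, as one sees on the subgroup $c=0$. By Theorem~\ref{th:main}(2), $\Hyp_\exists$ fails. This completes the proof of Theorem~\ref{th:diagram}.
\end{proof}

With $N(x)=x^4$ on $\R$, the same proposition gives an almost ultrametric cusp group containing an element of degree $4$. So even $\VF_\forall$ and $\Hyp_\exists$ together do not imply $\Hyp_\forall$.

\end{document}
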